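# Subfinite graded domains: almost finite generation and a numerical criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ikoma proved that a graded linear series $V$ of subfinite type lies in a finitely generated one $W$ with the same function field. We strengthen the conclusion and weaken the hypothesis of this theorem, over an arbitrary field. One can achieve $\dim W_n\le(1+\varepsilon)\dim V_n$ for every $n$. This follows from a theorem on denominators whose constant is optimal. We also show that the Hilbert function alone can force subfiniteness: a graded domain of transcendence degree $d+1$ with $\dim V_n=en^d+O(n^{d-1})$ is subfinite. This error term is optimal.

## 1. Introduction

### 1.1. Conventions

Let $k$ be any field. All rings are commutative. A *graded domain* is an integral graded $k$-algebra $V=\bigoplus_{n\ge0}V_n\ne k$ of finite transcendence degree, with $V_0=k$ and $h_V(n):=\dim_kV_n<\infty$. We call $V$

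- *subfinite* if it is a graded subalgebra of a finitely generated graded domain;
- *abstractly subfinite* if, ignoring the grading, it embeds in some finitely generated $k$-algebra.

Dividing the degrees by their greatest common divisor changes neither property. We therefore assume that $V_n\neq0$ for large $n$.

Inverting the nonzero homogeneous elements gives a ring $Q(V)=K[T,T^{-1}]$, where $K$ is a field and $\deg T=1$. Put
$$d=\operatorname{tr.deg}_kK,\qquad e(V)=\liminf_{n\to\infty}h_V(n)/n^d .$$
We assume $d\ge1$. (If $d=0$ and $V$ is subfinite, then $K/k$ is finite, so $V$ is finite over $k[x]$ for any nonzero homogeneous $x$ of positive degree.) A graded subalgebra $U\subset V$ is *birational* if $Q(U)=Q(V)$.

The graded linear series of [CI] are graded domains, and $K$ is their field of rational functions.

### 1.2. Previous results

The main theorem of Chen and Ikoma [CI, Theorem 1.2] says that a subfinite $V$ lies in a finitely generated graded domain $W\subset Q(V)$. It gives no bound on $e(W)/e(V)$. They also place $V$ between two complete linear series of the same Iitaka dimension [CI, §4], again without comparing volumes. For subfinite $V$ they prove $h_V(n)\le e(V)n^d+O(n^{d-1})$ [CI, §5]. The ungraded version of their theorem also follows from an older fact: a subalgebra of an affine domain becomes finitely generated after inverting one element [G, OY].

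Approximation *from inside* by finitely generated subalgebras is Fujita approximation. For subfinite series it is proved in [LM, KK, Cu1, CI]. Maclean [M1] showed that this property does not imply subfiniteness. In characteristic zero she described the algebras having it by means of infinite Weil divisors [M2, M3].

Approximation *from outside* is known for related objects over algebraically closed fields. In characteristic zero, nef b-divisor classes are decreasing limits of nef Cartier classes [DF]. The envelope conjecture of Boucksom and Jonsson was recently proved by Wu [W] and Fang–Han–Xia [FHX]. These results start from a bounded family on a projective variety, so they do not address when an algebra is subfinite.

### 1.3. New results

For a $\mathbb Q$-divisor $D$ on a normal variety $X$ with function field $K$, write $H^0(X,D)=\{\phi\in K^\times:\operatorname{div}\phi+D\ge0\}\cup\{0\}$.

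**Theorem A.** *For a graded domain $V$, the following are equivalent.*

**(a)** *$V$ is subfinite.*

**(b)** *$V$ is abstractly subfinite and $e(V)<\infty$.*

**(c)** *For every $\varepsilon>0$ there are a finitely generated graded subalgebra $A\subset V$, an integer $q\ge1$, and a nonzero homogeneous $s\in A$ with $\deg s<\varepsilon q$, such that*
$$s^{\lfloor n/q\rfloor}V_n\subset A\quad\text{for all }n\ge0.$$

**(d)** *For every $\varepsilon>0$ there is a finitely generated graded domain $W$ with $V\subset W\subset Q(V)$ and*
$$h_W(n)\le(1+\varepsilon)\,h_V(n)\quad\text{for all }n\ge0.$$

**(e)** *For every $\varepsilon>0$ there are a normal projective variety $X$ with function field $K$ and ample $\mathbb Q$-Cartier $\mathbb Q$-divisors $D_-,D_+$ on $X$, with $D_+\sim_{\mathbb Q}\rho D_-$ and $1\le\rho<1+\varepsilon$, such that*
$$H^0(X,nD_-)T^n\subset V_n\subset H^0(X,nD_+)T^n\quad\text{for all large }n.$$

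The theorem of Chen and Ikoma is (a)⇒(d) with the inequality omitted. One cannot take $\varepsilon=0$ in (d) unless $V$ is finitely generated.

The next theorem assumes no embedding of any kind.

**Theorem B.** *Let $V$ be a graded domain with $e(V)<\infty$.*

**(i)** *We have $h_V(n)\le e(V)n^d+O(n^{d-1})$ and $h_V(n)/n^d\to e(V)>0$. Moreover $e(V)=\sup_A e(A)$, where $A$ runs over the finitely generated birational subalgebras.*

**(ii)** *If $V$ is not subfinite, then*
$$\frac1{N^d}\sum_{n=1}^N\bigl(e(V)n^d-h_V(n)\bigr)\longrightarrow+\infty\qquad(N\to\infty).\tag{1}$$

*In particular, every graded domain with $h_V(n)=en^d+O(n^{d-1})$ for some real $e$ is subfinite.*

For example, a graded domain is subfinite if it has the same transcendence degree and Hilbert function as a finitely generated one.

Theorem A rests on the following quantitative statement.

**Theorem C.** *Let $V$ be abstractly subfinite with $e(V)<\infty$, and let $U\subset V$ be a birational graded subalgebra. Define $\theta\in[0,1)$ by $e(U)=(1-\theta^d)e(V)$, and let*
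$$\varepsilon>\frac{\theta}{1-\theta}.$$
*Then there are a finitely generated graded subalgebra $A\subset U$, an integer $q\ge1$, and a nonzero homogeneous $s\in A$ with $\deg s<\varepsilon q$, such that $s^{\lceil n/q\rceil}V_n\subset A$ for all $n\ge0$.*

It follows that Hilbert's fourteenth problem has a positive answer up to denominators of arbitrarily small relative degree.

**Corollary D.** *Let $R$ be any $k$-subalgebra of $k[x_1,\dots,x_r]$, and let $\varepsilon>0$. There are nonzero $g,f_1,\dots,f_l\in R$ such that every $f\in R$ of degree $n$ can be written as*
$$f=g^{-j}\sum_{\mathbf a}c_{\mathbf a}f_1^{a_1}\cdots f_l^{a_l},\qquad c_{\mathbf a}\in k,\quad j\ge 0,$$
*with $j\deg g\le\varepsilon n$, and with $\sum_ia_i\deg f_i\le(1+\varepsilon)n$ in every term.*

To my knowledge, the characterizations (b)–(e), Theorem B(ii), Theorem C and Corollary D are new. Theorem B(i) removes the subfiniteness hypothesis from the corresponding results of [CI, §5]. Section 7 shows that the error term in Theorem B and the constant in Theorem C are optimal, for every $k$ and every $d$.

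**Sources of the methods.** Section 3 adapts Okounkov's method of initial terms [LM, KK]. We stop it one step early, at a curve, and measure the loss caused by rounding pole orders to integers. Theorem C and the implication (a)⇒(e) were suggested by Diskant's inequality for nef divisors [BFJ, Cu2], which predicts the constant $\theta/(1-\theta)$. Our proof uses instead a dimension count and Kronecker's classical argument with Gauss's lemma.

## 2. Preliminaries

Let $A$ be a finitely generated graded domain. For large $n$, $h_A(n)$ is a quasi-polynomial of degree $d$. Since $h_A(n)\le h_A(n+m)$ whenever $A_m\ne0$, its leading coefficient is the same in all residue classes. Hence $h_A(n)\sim e(A)n^d$ with $0<e(A)<\infty$.

The normalization $S$ of $A$ is an $\mathbb N$-graded subring of $Q(A)$, finite over $A$. So there is a nonzero homogeneous $\chi\in A$ with
$$\chi S\subset A.$$
An element of $\operatorname{Frac}A$ lies in $S$ if and only if its valuation $v_P$ is nonnegative for every height-one prime $P$ of $S$. We keep the notation $S,\chi$ whenever $A$ is given.

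**Lemma 1.** *If $e(V)<\infty$, then $K/k$ is finitely generated. Consequently $V$ has finitely generated birational subalgebras.*

*Proof.* Take a transcendence basis $y_1,\dots,y_d$ of $K$. Write $y_j=x_j/x_0$ with $x_0,\dots,x_d\in V_b$. Let $g_1,\dots,g_r\in K$ be linearly independent over $k(y)$.

Choose a nonzero homogeneous $f\in V$ with $fg_i\in V$ for all $i$. Its degree can be taken in any prescribed class modulo $b$. The elements $fg_ix_0^{a_0}\cdots x_d^{a_d}$ with $\sum a_j=m$ are linearly independent over $k$. Thus $h_V(\deg f+mb)\ge r\binom{m+d}{d}$, and $e(V)\ge r/(d!\,b^d)$. Hence $K/k(y)$ is finite.

For large $N$, the algebra generated by $V_1,\dots,V_N$ is therefore birational. ∎

Let $A\subset V$ be finitely generated and birational. Call a height-one prime $P$ of $S$ *polar* if $v_P$ is negative on some element of $V$. It is then negative on a homogeneous element. So $P$ is minimal over a homogeneous denominator, and hence is homogeneous.

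The next lemma is a form of the classical result of [G, OY].

**Lemma 2.** *If $V$ is abstractly subfinite, it has finitely generated birational subalgebras. For each of them there are only finitely many polar primes.*

*Proof.* Let $V\subset B$ with $B$ finitely generated. The product of the minimal primes of $B$ is nilpotent, so one of them meets $V$ in $0$. We may thus assume that $B$ is a domain. Then $K\subset\operatorname{Frac}B$ is finitely generated, which gives the first assertion.

Let $A\subset V$ be finitely generated and birational. By generic freeness, $B_g$ is free over $A_g$ for some nonzero $g\in A$. By faithful flatness, $B_g\cap\operatorname{Frac}A=A_g$. Hence $V\subset A_g$, and every polar prime contains $g$. ∎

**Lemma 3.** *For a homogeneous height-one prime $P$ of $S$, there is a constant $C_P$ with $v_P(s)\le C_P\deg s$ for all nonzero homogeneous $s\in S$.*

*Proof.* A graded prime filtration of $S/sS$ has exactly $v_P(s)$ factors that are shifts of $S/P$. The Hilbert series therefore satisfy
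$$(1-t^{\deg s})H_S(t)\ge\sum_{i=1}^{v_P(s)}t^{m_i}H_{S/P}(t)\qquad(0<t<1)$$
for some integers $m_i$. At $t=1$, the series $H_S$ and $H_{S/P}$ have poles of orders $d+1$ and $d$. Multiply by $(1-t)^d$ and let $t\to1$. ∎

## 3. The Hilbert function and the cost of a pole

In this section $e(V)<\infty$, and we identify $V_n$ with the subspace $V_nT^{-n}$ of $K$. Let $\mu$ be the supremum of $e(A)$ over the finitely generated birational subalgebras $A\subset V$. Then $0<\mu\le e(V)$.

Fix algebraically independent $y_1,\dots,y_{d-1}\in K$, and put $F=k(y_1,\dots,y_{d-1})$. By Lemma 1, $K/F$ is a function field in one variable.

### 3.1. Subspaces of a function field

For a place $p$ of $K/F$, let $v_p$ be its normalized valuation and $\deg p$ its residue degree over $F$. For a nonzero finite-dimensional $F$-subspace $E\subset K$, put
$$b_p(E)=\max_{0\ne f\in E}\bigl(-v_p(f)\bigr)\in\mathbb Z,\qquad \deg E=\sum_pb_p(E)\deg p .$$
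Almost all $b_p(E)$ vanish. Principal divisors have degree zero, so $\deg E\ge0$. The inequality is strict if some ratio of elements of $E$ is transcendental over $F$. If $EE'$ denotes the span of the products, then $b_p(EE')=b_p(E)+b_p(E')$.

Let $\kappa$ be the degree over $F$ of the algebraic closure of $F$ in $K$. We use two standard facts about curves.

**(R1)** $\dim_FE\le\deg E+\kappa$.

**(R2)** If the ratios of elements of $E$ generate $K$ over $F$, then $\dim_FE^m=m\deg E+O(1)$ as $m\to\infty$.

The first is the bound $h^0(D)\le\deg D+h^0(0)$ for an effective divisor $D$. For the second, $E$ maps the regular projective model of $K/F$ birationally onto a projective curve of degree $\deg E$, whose Hilbert function is $m\mapsto\dim_FE^m$.

### 3.2. Reduction to the curve

Let $z=(z_1,\dots,z_{d-1})$ be indeterminates, and put
$$F'=k(y_1+z_1,\dots,y_{d-1}+z_{d-1}).$$
For a nonzero polynomial $g$ over $k$, the constant term $g(y)$ of $g(y+z)$ is nonzero. So $F'\subset K[[z]]$, and taking constant terms is an isomorphism $F'\to F$.

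The elements $y_j+z_j$ are algebraically independent over $K$. Hence $F'$ and $K$ are linearly disjoint over $k$, and $\dim_{F'}F'V_n=h_V(n)$.

For nonzero $f\in K[[z]]$, let $\nu(f)\in\mathbb N^{d-1}$ be the lexicographically least exponent occurring in $f$. Let $\operatorname{in}(f)\in K$ be its coefficient. For $u=(n,\alpha)\in\mathbb N\times\mathbb N^{d-1}$, define
$$E_u=\{0\}\cup\{\operatorname{in}(f):0\neq f\in F'V_n,\ \nu(f)=\alpha\}.$$
These are $F$-subspaces of $K$. Via $F'\cong F$, they are the graded pieces of the filtration of $F'V_n$ by $\nu$. Therefore
$$\sum_\alpha\dim_FE_{(n,\alpha)}=h_V(n),\qquad E_uE_{u'}\subset E_{u+u'},\qquad V_n\subset E_{(n,0)}.\tag{2}$$
When $d=1$, we simply have $F=k$ and $E_n=V_n$. Let $\Gamma=\{u:E_u\ne0\}$. Let $\Gamma_n$ be the finite set of its elements with first coordinate $n$.

Choose $b\ge1$ and $0\ne x\in V_b$ such that $xy_j\in V_b$ for all $j$ and the ratios of elements of $V_b$ generate $K$. Then
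$$xz_j=(y_j+z_j)x-xy_j\in F'V_b.$$
Put $c=db$, and let $G$ be the $F$-span of $x^{d-1}V_b$. For $\gamma\in\{0,1\}^{d-1}$ we get $x^{d-1}z^\gamma V_b\subset F'V_c$, and so $G\subset E_{(c,\gamma)}$. Taking products gives
$$G^m\subset E_{(mc,\gamma)}\quad\text{for all }\gamma\in\{0,\dots,m\}^{d-1}.\tag{3}$$
The ratios of elements of $G$ generate $K$. In particular $\deg G\ge1$.

For $u\in\Gamma$, write $b_p(u)=b_p(E_u)$. This function is superadditive in $u$. Define
$$a_p(u)=\sup_{\ell\ge1}\frac{b_p(\ell u)}{\ell},\qquad \delta(u)=\sum_p\bigl(a_p(u)-b_p(u)\bigr)\deg p\in[0,\infty].$$
The supremum is the increasing limit along $\ell=j!$. Hence $a_p$ is superadditive, and $a_p(mu)=ma_p(u)$ for $m\ge1$. Every term of $\delta(u)$ is nonnegative. By monotone convergence,
$$\deg E_u+\delta(u)=\lim_{j\to\infty}\frac{\deg E_{j!\,u}}{j!}.\tag{4}$$

**Proposition 4.** *There is a constant $C\geq 0$ such that, for all $n\ge1$,*
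$$h_V(n)+\sum_{u\in\Gamma_n}\delta(u)\le\mu n^d+Cn^{d-1}.$$

*Proof.* Fix $n,\ell\ge1$. Choose a finitely generated birational subalgebra $A$ containing $V_b$ and $V_{\ell n}$. Apply the construction above to $A$, obtaining spaces $E^A_w$. Then $E^A_{\ell u}=E_{\ell u}$ for $u\in\Gamma_n$, and (2) and (3) hold for $A$.

Let $m$ be a multiple of $\ell$. The points
$$w=mu+(mc,\gamma),\qquad u\in\Gamma_n,\quad\gamma\in\{0,\dots,m-1\}^{d-1},$$
are pairwise distinct, and all have first coordinate $m(n+c)$. The space $E^A_w$ contains $(E_{\ell u}G^\ell)^{m/\ell}$. By (R2), its dimension is at least $\frac m\ell\deg E_{\ell u}-O(1)$, where the error is independent of $m$ and $\gamma$. Summing over $w$ gives
$$h_A\bigl(m(n+c)\bigr)\ge m^d\sum_{u\in\Gamma_n}\frac{\deg E_{\ell u}}{\ell}-O(m^{d-1}).$$
Divide by $m^d$, let $m\to\infty$, and use $e(A)\le\mu$. Then let $\ell=j!\to\infty$. By (4),
$$\sum_{u\in\Gamma_n}\bigl(\deg E_u+\delta(u)\bigr)\le\mu(n+c)^d.\tag{5}$$

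For $u\in\Gamma_n$, the space $E_{u+(nc,0)}$ contains $E_uG^n$, so its degree is at least $n$. Applying (5) in degree $n+nc$ gives
$$n\,|\Gamma_n|\le\mu(n+nc+c)^d.$$
Thus $|\Gamma_n|=O(n^{d-1})$. Finally, (2) and (R1) give
$$h_V(n)\le\sum_{u\in\Gamma_n}\deg E_u+\kappa|\Gamma_n|.$$
Combining this with (5) proves the proposition. ∎

**Proof of Theorem B(i).** Proposition 4 gives
$$\limsup h_V(n)/n^d\le\mu\le e(V)=\liminf h_V(n)/n^d.$$
So the limit exists and equals $\mu$. The upper bound is then contained in Proposition 4. ∎

### 3.3. Almost every pole has a fixed cost

**Proposition 5.** *If infinitely many places of $K/F$ are poles of elements of $\bigcup_nV_n\subset K$, then (1) holds.*

*Proof.* Put $u_0=(c,0)$ and $u_j=(c,\mathbf e_j)$ for $1\le j<d$, where the $\mathbf e_j$ are the standard basis vectors. These $d$ elements of $\Gamma$ are linearly independent. Let $\Lambda$ be the monoid they generate, and put $\tau=u_0+\dots+u_{d-1}$.

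By Proposition 4, $\delta(\tau)<\infty$. So all but finitely many places satisfy
$$b_p(G)=0,\qquad b_p(\tau)=0,\qquad a_p(\tau)\le\tfrac14.$$
Call such a place *good* if it is also a pole of some $f\in V_n$, for some $n$. By hypothesis there are infinitely many good places.

Fix a good place $p$, and put $a=a_p(\tau)$. By (3), $a_p\ge0$ on $\Lambda$. Hence $a_p(u+u')\ge a_p(u)$ for $u,u'\in\Lambda$. If $f\in V_n$ has a pole at $p$, then $f^c\in E_{nu_0}$ shows that $a_p(u_0)>0$. Therefore
$$0<a\le\tfrac14.$$

Let $M\ge10/a$ be an integer. Take $u=\sum_{j=1}^{d-1}m_ju_j$ with integers $0\le m_j<M$, and set
$$\xi_i=a_p(u+i\tau)\qquad(M\le i\le2M).$$
Since $M\tau-u\in\Lambda$, we have $\xi_i\le(M+i)a\le2ia$. The identity
$$(i+1)(u+i\tau)=i\bigl(u+(i+1)\tau\bigr)+u$$
gives $(i+1)\xi_i\ge i\,\xi_{i+1}$. Together with superadditivity, this yields
$$a\le\xi_{i+1}-\xi_i\le\xi_i/i\le2a.$$

The interval $[\xi_M,\xi_{2M}]$ thus has length at least $Ma$. It contains at least $Ma-2$ intervals $[t+\frac12,t+1)$ with $t\in\mathbb Z$. Since the steps are at most $2a$, each of these intervals contains at least $\lfloor1/(4a)\rfloor\ge1/(8a)$ of the $\xi_i$. So at least
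$$\frac{Ma-2}{8a}\ge\frac M{10}$$
of the $\xi_i$ have fractional part at least $\frac12$. As $b_p(u+i\tau)$ is an integer not exceeding $\xi_i$, we have $(a_p-b_p)(u+i\tau)\ge\frac12$ for these $i$.

There are $M^{d-1}$ choices of $u$. The points $u+i\tau$ are pairwise distinct, and their first coordinates lie between $1$ and $3dcM$. Hence, for all large $M$, the place $p$ contributes at least $M^d/20$ to
$$\sum_{n=1}^{3dcM}\ \sum_{w\in\Gamma_n}\delta(w).$$
The constant $1/20$ does not depend on $p$.

Now take any $r$ good places, and put $M=\lfloor N/(3dc)\rfloor$. Summing Proposition 4 over $n\le N$, with $\mu=e(V)$, gives
$$\liminf_{N\to\infty}\frac1{N^d}\sum_{n=1}^N\bigl(e(V)n^d-h_V(n)\bigr)\ge\frac{r}{20(3dc)^d}-C.$$
Since $r$ is arbitrary, (1) follows. ∎

## 4. Small denominators

We again regard $V_n$ as a subspace of $V$.

**Lemma 6.** *Let $A\subset V$ be finitely generated and birational, with normalization $S$. Suppose that*
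$$h_V(r)>h_V(n+r)-h_A(n+r).$$
*Then there is a nonzero $s\in V_r$ with $sV_n\subset S$.*

*Proof.* We may assume $V_n\neq0$. Let $g_0,\dots,g_l$ be a basis of $V_n$, and put $g=\sum g_it^i$, where $t$ is an indeterminate. Multiplication by $g$ defines a map of free $k[t]$-modules
$$V_r[t]\longrightarrow(V_{n+r}/A_{n+r})[t].$$
The source has larger rank than the target. So there is a nonzero $\sigma\in V_r[t]$ with $\sigma g\in A[t]$. Let $s$ be any nonzero coefficient of $\sigma$.

Let $P$ be a height-one prime of $S$. Extend $v_P$ to polynomials in $t$ by taking the minimum over the coefficients. By Gauss's lemma,
$$v_P(sg_i)\ge v_P(\sigma)+v_P(g)=v_P(\sigma g)\ge0.$$
Hence $sg_i\in S$ for all $i$. ∎

**Proof of Theorem C.** Apply Theorem B(i) to $U$. It gives a finitely generated birational $A\subset U$ with $e(A)=(1-\theta_A^d)e(V)$, where $0\le\theta_A<1$ and $\theta_A/(1-\theta_A)<\varepsilon$. Choose a rational $\eta$ with $\theta_A/(1-\theta_A)<\eta<\varepsilon$. Then $\eta/(1+\eta)>\theta_A$, that is,
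$$\eta^de(V)>(1+\eta)^d\bigl(e(V)-e(A)\bigr).$$
Let $q$ tend to infinity through the factorials. By Theorem B(i) and Lemma 6, for large $q$ there is
$$0\ne s_q\in V_{\eta q}\quad\text{with}\quad s_qV_q\subset S.$$
We now modify one $s_q$ so that its powers work in all degrees.

By Lemma 2, there are finitely many polar primes $P_1,\dots,P_l$. Let $v_1,\dots,v_l$ be their valuations. For $n\ge1$ with $V_n\neq0$, put
$$\beta_i(n)=\max_{0\ne f\in V_n}\bigl(-v_i(f)\bigr),\qquad\lambda_i=\sup_n\frac{\beta_i(n)}n\in(0,\infty].$$
Since $\beta_i(mn)\ge m\beta_i(n)$, we have $\beta_i(q)/q\to\lambda_i$.

For large $q$ we have $v_i(s_q)\ge\beta_i(q)>0$ for all $i$. At every other height-one prime, $s_q$ has nonnegative valuation because $s_q\in V$. So $s_q\in S$. Lemma 3 now gives $\beta_i(q)\le C_{P_i}\eta q$. Hence every $\lambda_i$ is finite.

Choose a nonzero homogeneous $g\in S$ lying in all the $P_i$. Let $t_q$ be the least nonnegative integer with $t_q\ge q\lambda_i-\beta_i(q)$ for all $i$. Then $t_q=o(q)$. Put
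$$s'=g^{t_q}s_q\in S,\qquad s=\chi s'\in A.$$
We have $v_i(s')\ge q\lambda_i$ for all $i$, and $\deg s=\eta q+o(q)$. Fix $q$ so large that $\deg s<\varepsilon q$.

Let $0\neq f\in V_n$ with $n\ge1$, and put $j=\lceil n/q\rceil$. For every $i$,
$$v_i(s'^jf)\ge(jq-n)\lambda_i\ge0.$$
The valuations of $s'^jf$ at the nonpolar primes are also nonnegative. Thus $s'^jf\in S$. Since $j\ge1$, we get $s^jf\in\chi S\subset A$. The case $n=0$ is trivial. ∎

## 5. Proofs of Theorem A and Corollary D

**(a)⇒(b).** This follows from [CI]. We include a short version of their valuative argument.

Let $V\subset B$, where $B$ is a finitely generated graded domain. Take $A$ as in Lemma 2, with polar valuations $v_1,\dots,v_l$. Extend each $v_i$ to a real-valued valuation of $\operatorname{Frac}B$. Evaluating on homogeneous generators of $B$ gives an integer $C\ge0$ such that $v_i(f)\ge-Cn$ for all $i$ and all $f\in B_n$.

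Let $g\in S$ be a nonzero homogeneous element lying in all polar primes. Then $\chi g^{Cn}V_n\subset A$. Hence
$$h_V(n)\le h_A(n+Cn\deg g+\deg\chi)=O(n^d).$$

**(b)⇒(c).** Apply Theorem C with $U=V$ and $\varepsilon/2$ in place of $\varepsilon$. Replace $s$ by $s^2$, and adjoin $V_1,\dots,V_{q-1}$ to $A$. This suffices, because $2\lfloor n/q\rfloor\ge\lceil n/q\rceil$ for $n\ge q$.

**(c)⇒(d).** Choose $A,s,q$ as in (c) so that $m=\deg s$ satisfies $(1+m/q)^d<1+\varepsilon$. Since $V\subset A[1/s]$, the subalgebra $A$ is birational. Put
$$W'_n=s^{-\lfloor n/q\rfloor}A_{n+m\lfloor n/q\rfloor}\subset Q(V).$$
Then $V_n\subset W'_n$ and $W'_0=k$.

Let $x_1,\dots,x_r$ be homogeneous generators of $A$. The space $W'=\bigoplus_{n\geq 0} W'_n$ is spanned by the elements $x^{\mathbf a}s^{-j}$ with
$$(\mathbf a,j)\in\mathbb N^{r+1},\qquad\deg x^{\mathbf a}\ge j(m+q).$$
By Gordan's lemma, these exponents form a finitely generated monoid. So $W'$ is a finitely generated algebra. Moreover
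$$h_{W'}(n)=h_A\bigl(n+m\lfloor n/q\rfloor\bigr)\sim(1+m/q)^dh_A(n).$$
As $h_A\le h_V$, there is an $N$ with $h_{W'}(n)\le(1+\varepsilon)h_V(n)$ for all $n\ge N$. Put
$$W=\bigoplus_{n<N}V_n\ \oplus\ \bigoplus_{n\ge N}W'_n.$$
This is a subalgebra of finite codimension in $W'$, so $W'$ is a finite $W$-module. By the Artin–Tate lemma, $W$ is finitely generated. It satisfies (d).

**(c)⇒(e).** Take $A,s,q$ as in (c), and let $X=\operatorname{Proj}S$. By Demazure's theorem [D, Théorème 3.5], there is an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor $H$ on the normal projective variety $X$ such that $S_n=H^0(X,nH)T^n$ for all $n\ge0$.

For $f=\phi T^n$ with $\phi\in K^\times$, put $Z(f)=\operatorname{div}\phi+nH$. Then $Z(ff')=Z(f)+Z(f')$. For $n\ge0$, we have $f\in S$ if and only if $Z(f)\ge0$. For an integer $N>\deg\chi$, define
$$D_+=H+\frac{Z(s)}q\sim_{\mathbb Q}\Bigl(1+\frac{\deg s}q\Bigr)H,\qquad D_-=H-\frac{Z(\chi)}N\sim_{\mathbb Q}\Bigl(1-\frac{\deg\chi}N\Bigr)H.$$
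Both are ample. For large $N$, their ratio $\rho$ lies in $[1,1+\varepsilon)$.

If $0\neq f=\phi T^n\in V_n$, then
$$\operatorname{div}\phi+nD_+\ge Z\bigl(s^{\lfloor n/q\rfloor}f\bigr)\ge0.$$
This is the upper inclusion. For the lower one, let $n\ge N$ and $0\ne\phi\in H^0(X,nD_-)$. Then $Z(\phi T^n)\ge Z(\chi)$, so $\phi T^n\in\chi S\subset V$.

**(d)⇒(a) and (e)⇒(a).** The first is immediate. For the second, the algebra $k\oplus\bigoplus_{n\ge1}H^0(X,nD_+)T^n$ is finitely generated because $D_+$ is ample. After adjoining finitely many of the spaces $V_n$, it contains $V$. This proves Theorem A. ∎

**Proof of Corollary D.** We may assume $R\ne k$. Let $R_{\le n}$ be the space of elements of $R$ of degree at most $n$. Then
$$V=\bigoplus_nR_{\le n}T^n\subset k[T,x_1T,\dots,x_rT]$$
is subfinite. Apply Theorem A(c). Write $s=gT^m$, and let $f_iT^{n_i}$ be homogeneous generators of $A$. We have $\deg g\le m$ and $\deg f_i\le n_i$.

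For $f\in R$ of degree $n$, put $j=\lfloor n/q\rfloor$. Then $jm\le\varepsilon n$ and $s^jfT^n\in A_{n+jm}$. Express this element in the generators and set $T=1$. ∎

## 6. Proof of Theorem B(ii)

Suppose that (1) fails. We show that $V$ is subfinite.

Identify $V_n$ with a subspace of $K$, as in Section 3. Choose a transcendence basis $y_1,\dots,y_d$ of $K$, and put $F_j=k(y_i:i\ne j)$. By Proposition 5, for each $j$ only finitely many places of $K/F_j$ are poles of elements of $\bigcup_nV_n$.

Let $R$ be the integral closure of $k[y_1,\dots,y_d]$ in $K$. By Lemma 1 and the finiteness of integral closure, $R$ is a finitely generated normal domain with fraction field $K$.

Let $P$ be a height-one prime of $R$. Then $R/P$ has transcendence degree $d-1$ and is integral over the image of $k[y_1,\dots,y_d]$. So some $d-1$ of the $y_i$ remain algebraically independent modulo $P$. This means that $v_P$ is trivial on some $F_j$, and hence is a place of $K/F_j$.

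It follows that only finitely many height-one primes of $R$ are poles of elements of $\bigcup_nV_n$. Choose a nonzero $g\in R$ lying in all of them. By normality, $V_n\subset R[1/g]$ for every $n$. Thus
$$V\subset R[1/g][T],$$
and $V$ is abstractly subfinite. By Theorem A, it is subfinite.

Finally, if $h_V(n)=en^d+O(n^{d-1})$, then $e(V)=e$ and the left side of (1) is bounded. So $V$ is subfinite. ∎

## 7. Sharpness

All examples work over any field.

**7.1. The constant in Theorem C is optimal.** Fix $d\ge1$ and $\theta\in[0,1)$. Let $V=k[x_0,\dots,x_d]$. Let $U_n$ be spanned by the monomials of degree $n$ in which $x_0$ has exponent at most $(1-\theta)n$. Then $U$ is a birational subalgebra. Counting the omitted monomials gives $e(U)=(1-\theta^d)e(V)$.

If $s\neq0$ is homogeneous and $sV_q\subset U$, then $sx_0^q\in U$. This forces $q\le(1-\theta)(q+\deg s)$, that is,
$$\frac{\deg s}{q}\ge\frac{\theta}{1-\theta}.$$

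**7.2. The error term in Theorem B is optimal.** Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. We construct a graded domain that is not abstractly subfinite and satisfies
$$h_V(n)=e(V)n^d+O\bigl(\omega(n)n^{d-1}\bigr).$$
The construction is a quantitative version of Maclean's infinite divisor [M1].

Let $\pi_1,\pi_2,\dots\in k[x]$ be distinct monic irreducible polynomials. Since $\omega\to\infty$, we can choose positive integers $N_i$ such that
$$\deg\pi_i\cdot\min(1,n/N_i)\le2^{-i}\omega(n)\quad\text{for all }n.$$
Taking $n=1$ shows that $\lambda=\sum_i\deg\pi_i/N_i$ is finite. Put
$$\Pi_n=\prod_i\pi_i^{\lfloor n/N_i\rfloor},\qquad V_n=\Pi_n^{-1}\,k[x]_{\le n+\deg\Pi_n}\,T^n.$$
This is a graded domain with $d=1$, and
$$0\le1+(1+\lambda)n-h_V(n)\le\omega(n).$$
It has infinitely many polar primes over $A=k[T,xT]$. By Lemma 2, it is not abstractly subfinite. Adjoining $d-1$ indeterminates of degree one gives the example for general $d$.

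The algebra $\bigoplus_nk[x]_{\le n+\deg\Pi_n}T^n$ is subfinite and has the same Hilbert function as $V$. So no condition on $d$ and $h_V$ alone is both necessary and sufficient for subfiniteness.

**7.3. The other hypotheses and conclusions.** Example 7.2 shows that abstract subfiniteness cannot be dropped from Theorem A(b). Neither can the growth condition. Indeed, $\bigoplus_nk[x]_{\le n^2}T^n\subset k[x,T]$ has $d=1$ and $e=\infty$, so it is not subfinite.

In Theorem B, "subfinite" cannot be replaced by "finitely generated". The algebra $k+x\,k[x,y]$ has $d=1$ and $h(n)=n$ for $n\geq 1$, and it is not finitely generated.

**7.4. The element $s$ in Theorem A(c) must depend on $\varepsilon$.** Let $\gamma\in tk[[t]]$ be transcendental over $k(t)$. For $f\in k[x,y]$, put $w(f)=\operatorname{ord}_tf(t,\gamma(t))$. Consider the subfinite algebra given by
$$V_n=\{f\in k[x,y]_{\le n}:w(f)\ge n\}\,T^n.$$
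We show that for a nonzero $s=gT^m\in V$ and $q\ge2w(g)$, no finitely generated graded $A\subset V$ contains all the spaces $s^{\lfloor n/q\rfloor}V_n$. Hence no single $s$ works for every $\varepsilon$.

Let $w_N$ be the monomial valuation of $k[[x,y]]$ giving weights $1$ and $N$ to the coordinates $x$ and $y-\gamma(x)$. Then $w_N\le w$, with equality on any fixed nonzero polynomial once $N$ is large. Given $A$, we can therefore fix $N$ such that $w_N(f)\ge n$ whenever $fT^n\in A$.

The condition $w(f)\ge n$ has codimension at most $n$ in $k[x,y]_{\le n}$. The condition $w_N(f)\ge n/2$ forces multiplicity at least $n/(2N)$ at the origin, so its codimension grows quadratically in $n$. For large $n$, there is thus an element $fT^n\in V_n$ with $w_N(f)<n/2$. Then $w_N(g^{\lfloor n/q\rfloor}f)<n$, and so $s^{\lfloor n/q\rfloor}fT^n\notin A$.
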